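\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\title{Approximate Bayesian Forecasting without Consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Forecasts built from an approximate posterior are often nearly the same as exact
Bayesian forecasts, even when the two posteriors are far apart. Existing
explanations rely on the posteriors concentrating. We give one that does not, and
that therefore applies when there are as many unknowns as observations, or more.
Let $T$ be the sample size and $\Delta$ the expected Kullback--Leibler divergence
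of the approximate posterior from the exact one. We prove four results: i) in every
exchangeable model, and for every proper scoring rule with values in $[0,1]$, the
predictive from calibrated approximate Bayesian computation is as accurate as the
exact predictive based on $T-m$ observations, up to $\sqrt{\Delta/2m}$; ii) under
the log score, with bounded likelihood ratios, it is first-order efficient when
$\Delta$ is small relative to the effective dimension; iii) for an arbitrary
approximation the tolerable size of $\Delta$ is $o(\log T)$, and averaging forecasts
over a few nested samples raises this to $o(T)$; and iv) the $o(T)$ guarantee
extends to geometrically ergodic state space models, with no assumption of filter
stability. Both thresholds are sharp, and none of the bounds involves the dimension
of the parameter or the complexity of the prior.
\end{abstract}

\noindent\emph{MSC2020 Subject Classification}: 62F15, 62M20, 62B10

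\section{Introduction}

Approximate Bayesian computation (ABC) replaces the posterior distribution by one
that conditions only on a summary of the data. Frazier, Maneesoonthorn, Martin and
McCabe (2019), hereafter FMMM, studied the use of this distribution for prediction,
under the name approximate Bayesian forecasting (ABF). In their experiments the
approximate and exact posteriors were very different, yet the forecasts were almost
the same. They explained this by a merging argument in the tradition of Blackwell
and Dubins (1962): two posteriors that concentrate on the true parameter give the
same forecasts in the limit. They also conjectured that consistency is not needed in
finite samples, and noted that the loss from approximating cannot be measured
directly when the exact predictive is out of reach.

Concentration has remained the basis of the theory. Wang and Blei (2019) and Frazier
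et al.\ (2021) use it for variational predictives, and McLatchie et al.\ (2024) for
tempered ones. Ohn (2026) bounds the extra regret of an approximate posterior through
the contraction radius of the exact posterior and a tracking error. Alquier and
Ridgway (2020) and Zhang and Gao (2020) show that variational posteriors inherit
contraction rates, up to constants, under prior mass conditions. In a different
direction, J\"arvenp\"a\"a and Corander (2023) identify the summaries for which ABC
prediction is exact. In high-dimensional regression, Mukherjee and Sen (2022) recover
features of a non-concentrating posterior from a mean-field approximation, using the
structure of the model and a uniqueness condition. We know of no result that compares
approximate with exact forecasts in a general model whose posterior does not
concentrate. Yet large models are where approximation is most needed.

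We address four questions. i) How much forecast accuracy can a given error in the
posterior cost? ii) When is this cost negligible beside the cost of not knowing the
parameter? iii) Which approximations enjoy such protection? iv) Does it survive
serial dependence and latent states?

The answer to the first question is an exchange rate between posterior error and
data. Write $R_t$ for the risk of the exact predictive after $t$ observations, and
$\Delta$ for the expected Kullback--Leibler (KL) divergence of the ABC posterior from
the exact posterior. For exchangeable data, every proper loss in $[0,1]$ and every
$m\le T$, calibrated ABC satisfies
\[
\text{risk of ABF after $T$ observations}\ \le\ R_{T-m}+\sqrt{\Delta/2m}.
\]
There is no condition on the model, the prior or the summary. An error
$\Delta=o(T)$ therefore costs no more than a vanishing fraction of the sample,
although it allows the two posteriors to be asymptotically singular. Moreover,
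$\Delta$ can be bounded by simulation, without computing the exact posterior.

The reason is that an approximation with $\Delta=o(T)$ gives a forecast that equals
the exact one plus unpredictable noise. It can err only by being overconfident.
Calibration excludes overconfidence. For other approximations the noise is real, and
can be of order one as soon as $\Delta$ is of order $\log T$, but it can be averaged
away.

Our tools are classical. Lemma \ref{lem:basic} uses the chain rule for relative
entropy in the manner of Marton (1986) and Barron (1987). The upper bound in Theorem
\ref{thm:log} adapts the pinning argument of Montanari (2008) and Raghavendra and Tan
(2012), averaged over sample sizes as in Reeves and Pfister (2019). The lower bound
borrows the data-tracking priors of Barron, Schervish and Wasserman (1999). Theorem
\ref{thm:avg} uses a martingale decomposition of the kind found in McLeish (1975).
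The forecasting inequalities and the two thresholds are, to our knowledge, new.

Section \ref{sec:setup} defines the approximations and the measure of their error.
Section \ref{sec:acc} treats exchangeable data and gives examples. Section
\ref{sec:ssm} treats state space models, and Section \ref{sec:disc} concludes. Proofs
are in the Appendix.

\section{Approximate Inference and Forecasting}\label{sec:setup}

\subsection{Approximate Posteriors}

A parameter $\theta$ is drawn from a prior $\pi$, and observations $Y_1,Y_2,\dots$
are drawn from a dominated model given $\theta$. All spaces are standard Borel, and
$\theta$ may be infinite-dimensional. We write $\y=Y_{1:T}$, with likelihood
$f_\theta(\y)$ and marginal density $f(\y)$. Any randomization used by the forecaster
is collected in a seed $\xi$, independent of $\theta$ and of the observations, and
$\F_t=\sigma(\xi,Y_{1:t})$. Expectations are over $\theta$, the data and the seed. In
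asymptotic statements the model and the prior may change with the sample size.

Let $\Pi_T$ be the exact posterior. An \emph{approximate posterior} is any
$\F_T$-measurable distribution $Q_T$ for $\theta$. We write $\theta'$ for a draw from
$Q_T$, conditionally independent of everything else given $\F_T$.

We call $Q_T$ \emph{calibrated} if it is the conditional law of $\theta$ given some
summary $\eta=\eta(\y,\xi)$. This covers ABC in the limit of zero tolerance, and ABC
that accepts when the simulated and observed summaries fall in the same cell of a
partition. It also covers noisy ABC at any tolerance, in which the observed summary is
perturbed by a draw from the acceptance kernel (Fearnhead and Prangle, 2012; see also
Wilkinson, 2013). Ordinary accept/reject ABC, synthetic likelihood and variational
Bayes are in general not calibrated.

\subsection{The Error in the Posterior}

Writing $\mathcal L$ for a joint law, we measure the error by
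\begin{equation}\label{eq:delta}
\Delta_T=\KL\{\mathcal L(\xi,\theta',\y)\,\|\,\mathcal L(\xi,\theta,\y)\}
=\E\,\KL(Q_T\|\Pi_T).
\end{equation}
This is the divergence that variational Bayes minimizes.

Suppose $Q_T$ is calibrated and the mutual information $I(\theta;\y)$ is finite. Then
$(\theta',\eta)$ has the law of $(\theta,\eta)$, so
$\Delta_T=I(\theta;\eta)-\E\log\{f_{\theta'}(\y)/f(\y)\}$. Since
$I(\theta;\eta)\le I(\theta;\y)$,
\begin{equation}\label{eq:J}
0\le\Delta_T\le \mathcal J_T:=\E\{\log f_\theta(\y)-\log f_{\theta'}(\y)\}.
\end{equation}
The quantity $\mathcal J_T$ is the symmetric divergence of Domke (2021), in a case
where the density of $Q_T$ cancels. To estimate it, simulate a parameter and a data
set, run ABC, and compare the log-likelihoods of the true and the accepted parameter.
Neither the exact posterior nor the marginal likelihood is needed.

In particular, $\Delta_T=o(T)$ whenever the accepted draws fit the data as well as
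the truth does, up to $o(1)$ per observation. A consistent ABC posterior has this
property if $T^{-1}\log f_\theta(\y)$ has a bounded modulus of continuity in
$\theta$, uniformly in $T$ and $\y$. But the property does not require consistency.

\section{Accuracy of ABF for Exchangeable Data}\label{sec:acc}

In this section the $Y_t$ are independent given $\theta$, with common law $F_\theta$.
An observation may be a covariate--outcome pair, or a whole series from a panel. The
exact and approximate predictives are
\[
P_t=\E[F_\theta|\F_t],\qquad G_T=\int F_\theta\,Q_T(d\theta).
\]
Statements in total variation, $\TV(P,G)=\sup_A|P(A)-G(A)|$, use the following
condition. It is invoked only where we say so.

\begin{assumption}\label{ass:env}
There are a probability measure $\rho$ and a constant $C$ such that
$F_\theta\le C\rho$ for all $\theta$.
\end{assumption}

This concerns one observation and does not limit the size of the model. For an
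outcome with $K$ values and arbitrary covariates, whose law is free of $\theta$, it
holds with $C=K$. It also holds for Gaussian or Poisson regression with an arbitrary
uniformly bounded regression function. Under Assumption \ref{ass:env} we identify
distributions with their $\rho$-densities and write $\|\cdot\|$ for the $L^2(\rho)$
norm, so that $\TV(P,G)\le\frac12\|P-G\|$. We put $v_t=\E\|P_t\|^2\in[1,C]$. As $P_t$
is a martingale, $\E\|P_T-P_t\|^2=v_T-v_t$ for $t\le T$.

\subsection{A Basic Inequality}

Nothing useful can be said about $G_T$ from the data processing inequality once
$\Delta_T$ is large. The situation changes if we average $G_T$ over the last few
observations.

\begin{lemma}\label{lem:basic}
For every approximate posterior,
\[
\sum_{t=0}^{T-1}\E\,\KL\big(P_t\,\|\,\E[G_T|\F_t]\big)\le\Delta_T,
\]
and the terms are nondecreasing in $t$. Hence, for $1\le m\le T$,
\begin{equation}\label{eq:basic}
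\E\,\TV\big(P_{T-m},\E[G_T|\F_{T-m}]\big)\le\sqrt{\Delta_T/2m}.
\end{equation}
\end{lemma}

Thus, for $m$ much larger than $\Delta_T$, the approximate forecast is nearly unbiased
for the exact one, given all but the last $m$ observations.

\subsection{Proper Scoring Rules}

We orient scoring rules as losses (Gneiting and Raftery, 2007). A rule $S(G,y)$ is
proper if $\int S(G,\cdot)\,dG\le\int S(G',\cdot)\,dG$ for all forecasts $G,G'$ under
consideration. Every bounded decision problem in which Bayes actions exist gives such
a rule. Let $R(G_T)=\E S(G_T,Y_{T+1})$ and $R_t=\E S(P_t,Y_{t+1})$. The sequence
$R_t$ is nonincreasing. Define the \emph{optimism} of $G_T$ as its true risk minus
the risk that it assigns to itself:
\[
O_T=R(G_T)-\E\int S(G_T,y)\,G_T(dy).
\]

\begin{theorem}\label{thm:main}
For every model, prior and approximate posterior, every proper $S$ with values in
$[0,1]$, and $1\le m\le T$,
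\[
R(G_T)\le R_{T-m}+\sqrt{\Delta_T/2m}+O_T.
\]
If $Q_T$ is calibrated, then $O_T=0$.
\end{theorem}

Up to a loss of $\epsilon$, a calibrated approximation is therefore as good as exact
inference that discards $\lceil\Delta_T/2\epsilon^2\rceil$ observations, for all
bounded decision problems at once. With \eqref{eq:J}, this gives a computable bound
against an exact predictive that is never computed.

The remaining difference $R_{T-m}-R_T$ belongs to the exact procedure. Since $R_t$ is
monotone and bounded, it is small at most sample sizes, whatever the model.

\begin{corollary}\label{cor:merge}
If $Q_T$ is calibrated and $\Delta_T\le\Delta$ for $1\le T\le n$, then
\[
\frac1n\sum_{T=1}^n\{R(G_T)-R_T\}\le 2\Big(\frac\Delta n\Big)^{1/3}+\frac1n .
\]
Under Assumption \ref{ass:env}, $n^{-1}\sum_{T=1}^n\E\,\TV(G_T,P_T)^2$ is at most
$3C/4$ times the same bound.
\end{corollary}

So $\Delta=o(n)$ makes the two predictives merge at all but $o(n)$ of the sample sizes
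up to $n$, although neither need approach $F_\theta$. This is a finite-sample form of
the conjecture of FMMM.

\subsection{Efficiency under the Log Score}

When the exact posterior does concentrate, the relevant question is whether the loss
from approximation is small beside the loss from not knowing $\theta$. Let
$r_t=\E\,\KL(F_\theta\|P_t)$ be the excess log-score risk of the exact predictive.

\begin{theorem}\label{thm:eff}
Suppose $F_{\theta_1}\le e^BF_{\theta_2}$ for all $\theta_1,\theta_2$, and $Q_T$ is
calibrated. Then, for $1\le m\le T$,
\[
\{\E\,\KL(F_\theta\|G_T)\}^{1/2}\le r_{T-m}^{1/2}+\{(4+2B)\Delta_T/m\}^{1/2}.
\]
\end{theorem}

Call $2Tr_T$ the effective dimension; in a regular parametric model it tends to the
number of parameters. Suppose $B$ is bounded, and $r_{T-m}/r_T\to1$ whenever
$m=o(T)$. Choosing $\Delta_T/r_T\ll m\ll T$ gives
\[
\Delta_T=o(Tr_T)\quad\Longrightarrow\quad \E\,\KL(F_\theta\|G_T)=\{1+o(1)\}\,r_T .
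\]
A vanishing error per effective parameter thus preserves the exact risk, including
its constant, in parametric, nonparametric and high-dimensional models alike. Taking
$m=\lceil T/2\rceil$ shows that $\Delta_T=O(1)$ preserves a risk of order $1/T$.

\subsection{Merging for Arbitrary Approximations}

Without calibration, the tolerable error is exponentially smaller.

\begin{theorem}\label{thm:log}
(i) Under Assumption \ref{ass:env}, if $n>C$ and $\Delta_T\le\Delta$ for
$1\le T\le n$, then
\[
\frac1n\sum_{T=1}^n\E\,\TV(G_T,P_T)\le\frac{8\Delta}{\log(n/C)}
+2\Big(\frac Cn\Big)^{1/8}.
\]
(ii) For every $n$ and $0<\Delta\le\log 8n$, there are a model satisfying Assumption
\ref{ass:env} with $C=2$, a prior, and approximate posteriors such that, for every
$1\le T\le n$,
\[
\Delta_T\le\Delta\qquad\text{and}\qquad
\E\,\TV(G_T,P_T)\ge\frac{3\Delta}{512\log 8n}.
\]
\end{theorem}

The failure in (ii) is overfitting. At each sample size $Q_T$ gives too much weight to
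a parameter that fits the data by chance. Lemma \ref{lem:basic} shows that such errors
cannot persist from one sample size to a much later one, which suggests a remedy. Fit
the approximation on $N$ nested samples and average the forecasts:
\[
\bar G_T=\frac1N\sum_{i=0}^{N-1}G_{T-im}.
\]
An expanding-window exercise produces these fits in any case.

\begin{theorem}\label{thm:avg}
Let Assumption \ref{ass:env} hold, and let $w=Nm\le T$. If
$\Delta_{T-im}\le\Delta$ for $0\le i<N$, where $\Delta>0$, then
\[
\{\E\|\bar G_T-P_T\|^2\}^{1/2}\le(v_T-v_{T-w})^{1/2}
+2\sqrt C\Big\{\frac1N+\frac\Delta w\log\Big(1+\frac w\Delta\Big)\Big\}^{1/2}.
\]
The bound also holds if the forecaster uses a working model
$(\tilde\pi,\tilde F_\theta)$ different from the true one, with
$\tilde F_\theta\le C\rho$. In that case $G_T=\int\tilde F_\theta\,dQ_T$, and
$\Delta_T$ is the first divergence in \eqref{eq:delta} with the working model as its
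second argument. The predictive $P_T$ remains that of the true model.
\end{theorem}

We have $n^{-1}\sum_{T=w}^n(v_T-v_{T-w})\le Cw/n$. For bounded $C$ and $\Delta=o(n)$,
we may choose $\Delta\ll w\ll n$ and let $N\to\infty$ arbitrarily slowly. Then
$\bar G_T$ merges with $P_T$ at all but $o(n)$ sample sizes. \emph{Every}
approximation with error $o(n)$ therefore yields Bayes-optimal forecasts after
averaging. This includes any variational posterior whose evidence lower bound is
correct to leading order, with no uniqueness or convexity condition. With $m=1$ and
$N=\lfloor T/2\rfloor$, the second term is of order
$\{(1+\Delta)T^{-1}\log T\}^{1/2}$, so fast rates survive up to a logarithm.

Under a working model, $\Delta_T$ is the KL divergence between the true and working
marginal laws of $\y$, plus the expected divergence of $Q_T$ from the working
posterior. Misspecification and approximation are thus charged at the same rate.
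Taking the true prior to be a point mass gives a frequentist bound.

\subsection{Illustrations}\label{sec:ex}

\subsubsection{Example: Many Weak Effects}

Let $T$ be even, $1\le d\le T$ and $\epsilon=\frac14\sqrt{d/T}$. Let $Y=(X,U)$, with
$X$ uniform on $\{1,\dots,d\}$ and $U$ Bernoulli with mean
$\frac12+\epsilon\theta_X$. The $\theta_j$ are independent uniform signs. Take $\eta$
constant. By \eqref{eq:J},
\[
\Delta_T\le T\epsilon\log\frac{1+2\epsilon}{1-2\epsilon}\le8T\epsilon^2=\frac d2 .
\]
Under zero--one loss for $U$ given $X$, $R(G_T)=\frac12$. Among $T/2$ observations,
the number $Z$ that share the new covariate is binomial$(T/2,1/d)$. The total
variation distance between their laws under the two signs is at least one minus the
Hellinger affinity, that is, $1-(1-4\epsilon^2)^{Z/2}$. Since
$\E(1-4\epsilon^2)^{Z/2}\le e^{-T\epsilon^2/d}$,
\[
R(G_T)-R_{T/2}\ge\epsilon(1-e^{-1/16})\ge\tfrac1{70}\sqrt{d/T}.
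\]
Theorem \ref{thm:main} with $m=T/2$ gives the upper bound $\sqrt{d/2T}$, and so is
sharp up to a constant for every $d$. The gap persists at all sample sizes between
$T/2$ and $T$, and averaging does not change the forecast. Taking $d$ proportional to
$T$ shows that the condition $\Delta=o(n)$ cannot be weakened to $\Delta\le cn$ for
any $c>0$.

\subsubsection{Example: The Direction of the Divergence}

Let $Y_t$ be Bernoulli$(\theta)$, with $\theta$ uniform on $\{\frac14,\frac34\}$, and
take $\eta$ constant. The information lost by the summary,
$\E\,\KL(\Pi_T\|Q_T)$, never exceeds $\log2$. Yet $G_T$ stays at $\frac12$ while $P_T$
converges to $\theta$. A bound on lost information, the usual measure of a summary,
therefore cannot replace a bound on $\Delta_T$.

\subsubsection{Example: Accept/Reject ABC}

Consider any model for an outcome with $K$ values, given covariates whose law is free
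of $\theta$. Simulate outcomes at the observed covariates, and accept if they differ
from the observed outcomes $u$ in at most $\epsilon T$ places, where
$0<\epsilon\le\frac12$. Call this acceptance set $A$, and condition on the covariates
throughout. Then $Q_T(d\theta)=\pi(d\theta)\Pr_\theta(A)/\Pr(A)$, which need not be
calibrated.

As a working model, keep the prior and replace each outcome, with probability
$\epsilon$, by a uniform draw. Its likelihood satisfies
$\tilde f_\theta(u)\ge\Pr_\theta(A)(1-\epsilon)^T(\epsilon/K)^{\epsilon T}$. Also
$\Pr(A)\ge f(u)$. The density ratio in \eqref{eq:delta} is
$f(u)\Pr_\theta(A)/\{\Pr(A)\tilde f_\theta(u)\}$, and so
\[
\Delta_T\le T\epsilon\{2+\log(K/\epsilon)\}.
\]
Forecasting with $F_\theta$ in place of $\tilde F_\theta$ changes the forecast by at
most $\epsilon$ in total variation. By Theorem \ref{thm:avg}, averaged accept/reject
forecasts merge with exact forecasts at most sample sizes, in every such model and
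however slowly the tolerance vanishes.

\section{ABF in State Space Models}\label{sec:ssm}

We now allow serial dependence, under the following form of geometric ergodicity (Meyn
and Tweedie, 2009, Chapter 16).

\begin{assumption}\label{ass:erg}
Given $\theta$, $Y_t$ is a function of the state $\alpha_t$ of a stationary Markov
chain with kernel $\mathcal K_\theta$ and invariant law $\nu_\theta$. There are
functions $V_\theta\ge1$, and constants $b\ge2$ and $\tau>0$ free of $\theta$, such
that $\nu_\theta(V_\theta)\le b$ and
\[
|\mathcal K_\theta^j\varphi(x)-\nu_\theta(\varphi)|\le b\,e^{-j/\tau}V_\theta(x)
\qquad\text{for all }x,\ j\ge1\text{ and }|\varphi|\le V_\theta .
\]
\end{assumption}

Measurement noise is included in $\alpha_t$. The assumption holds for the Gaussian
stochastic volatility model of FMMM on their prior support. It requires no
identification, no smoothness in $\theta$, no transition density and no stability of
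the filter.

FMMM average the filtered predictive over unweighted ABC draws. Without consistency
this can fail, because the latest observations may be the only source of information
about the part of $\theta$ that matters next. For example, let $X_t\in\{1,\dots,d\}$
stay put with probability $\frac12$ and otherwise be redrawn uniformly. We observe
$X_t$ and $U_t\sim\text{Bernoulli}(\theta_{X_t})$, where the $\theta_j$ are
independent and uniform on $\{\frac14,\frac34\}$, and $d/T\to\infty$. The summary
$\eta=Y_{1:T-1}$ has $\Delta_T\le\log3$. With probability tending to $\frac14$, $X_T$
is a new site and $X_{T+1}=X_T$. The exact forecast of $U_{T+1}$ is then $\frac38$ or
$\frac58$, while the unweighted forecast is $\frac12$.

We therefore let the filter reweight the draws over a short final window. Fix a gap
$k\ge1$ and a window length $\ell\ge0$, and put $L=k+\ell+1$. Let $\mu_\theta$ be the
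stationary law of $\ell+1$ consecutive observations, and now set
\[
G_T=\int\mu_\theta\,Q_T(d\theta).
\]
At time $T+L-1$, forecast $Y_{T+L}$ by the conditional law under $G_T$ of the last
coordinate, given that the first $\ell$ equal $Y_{T+k+1:T+k+\ell}$. In practice, one
draws $\theta$ from $Q_T$, filters the last $\ell$ observations only, and weights each
draw by its likelihood for them. Write $R(G_T)$ for the risk of this forecast. As
before, $R_t$ is the risk of the exact one-step predictive given all of $Y_{1:t}$. It
is nonincreasing by stationarity.

The cost of skipping the gap is governed by
\[
M=\sup_{s\ge0}I(Y_{s+1:s+k};Y_{s+k+1:\infty}\,|\,Y_{1:s}).
\]
For data with $K$ values, $M\le k\log K$. In general, adjoining $\theta$ to the second
argument and applying the chain rule gives
$M\le I(\theta;Y_{1:k})+2I(Y_{\le0};Y_{>0}|\theta)$. Neither bound involves $T$.

\begin{theorem}\label{thm:ssm}
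Let Assumption \ref{ass:erg} hold, let $S$ be proper with values in $[0,1]$, and put
\[
\mathcal E=\sqrt{\frac M{2\ell+2}}+\frac{60\,\tau\log b}{k}.
\]
(i) If $Q_T$ is calibrated, $m\ge1$ and $mL\le T$, then
\[
R(G_T)\le R_{T-mL}+\sqrt{\Delta_T/2m}+\mathcal E .
\]
(ii) Suppose $\mu_\theta\le C\rho$ for all $\theta$, for some probability measure
$\rho$, and put $v_t=\E\|\E[\mu_\theta|\F_t]\|^2$. Let $NmL\le T$, and let the
approximate posteriors be arbitrary, with $\Delta_{T-imL}\le\Delta$ for $0\le i<N$.
The forecast based on $\bar G_T=N^{-1}\sum_{i=0}^{N-1}G_{T-imL}$ satisfies
\[
R(\bar G_T)\le R_T+\sqrt{v_T-v_{T-NmL}}+\sqrt{C/N}+\sqrt{2\Delta/m}+\mathcal E .
\]
\end{theorem}

Consider a sequence of models in which $\tau$ and $b$ are bounded, and $M$ is bounded
for each $k$. For (ii), suppose also that $C$ is bounded for each $\ell$. Fixed
choices of $k$, $\ell$ and $N$ then make $\mathcal E$ and $C/N$ as small as we please.
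If $\Delta_T\le\Delta=o(n)$ for $T\le n$, take $1+\Delta\ll m\ll n$. The excess over
the exact risk $R_{T+L-1}$, averaged over $T\le n$, is then as small as we please. The
window does not grow with $\Delta$ or with the dimension of $\theta$. Slow mixing is
also allowed: for data with $K$ values and calibrated $Q_T$, it suffices that
$(1+\Delta)(1+\tau\log b)\log K=o(n)$.

\section{Discussion}\label{sec:disc}

The agreement between approximate and exact forecasts does not depend on the parameter
being learned. It holds because a parameter that fits most of the observations as the
truth would must forecast a new one correctly on average. What remains is
overconfidence, which calibrated ABC avoids by construction and which other methods can
remove by averaging. For the choice of summaries, this suggests $\mathcal J_T$ as a
criterion that needs no hold-out sample and controls every bounded score.

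The results have limits. The risks are averaged over the prior, so they describe
typical parameter values. The comparison is with the exact predictive at a slightly
smaller sample size, and the two exact risks can differ at exceptional $T$. The
condition $\Delta_T=o(T)$ is sharp over all models, but is not necessary in a given
one. We have not shown that the exponent in Corollary \ref{cor:merge} or the logarithm
in Theorem \ref{thm:avg} is optimal, and we have not proved a version of Theorem
\ref{thm:eff} for dependent data. Finally, we do not bound the cost of computing an
approximation with small $\Delta_T$.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{0pt}}\small
\item Alquier, P. and Ridgway, J. (2020). Concentration of tempered posteriors and of
their variational approximations. \emph{Ann. Statist.}, 48:1475--1497.
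\item Barron, A. R. (1987). Are Bayes rules consistent in information? In \emph{Open
Problems in Communication and Computation}, 85--91. Springer.
\item Barron, A., Schervish, M. J. and Wasserman, L. (1999). The consistency of
posterior distributions in nonparametric problems. \emph{Ann. Statist.}, 27:536--561.
\item Blackwell, D. and Dubins, L. (1962). Merging of opinions with increasing
information. \emph{Ann. Math. Statist.}, 33:882--886.
\item Domke, J. (2021). An easy to interpret diagnostic for approximate inference:
symmetric divergence over simulations. arXiv:2103.01030.
\item Fearnhead, P. and Prangle, D. (2012). Constructing summary statistics for
approximate Bayesian computation. \emph{J. R. Stat. Soc. B}, 74:419--474.
\item Frazier, D. T., Loaiza-Maya, R., Martin, G. M. and Koo, B. (2021). Loss-based
variational Bayes prediction. arXiv:2104.14054.
\item Frazier, D. T., Maneesoonthorn, W., Martin, G. M. and McCabe, B. P. M. (2019).
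Approximate Bayesian forecasting. \emph{Int. J. Forecast.}, 35:521--539.
\item Gneiting, T. and Raftery, A. E. (2007). Strictly proper scoring rules,
prediction, and estimation. \emph{J. Amer. Statist. Assoc.}, 102:359--378.
\item J\"arvenp\"a\"a, M. and Corander, J. (2023). On predictive inference for
intractable models via approximate Bayesian computation. \emph{Stat. Comput.}, 33:42.
\item Marton, K. (1986). A simple proof of the blowing-up lemma. \emph{IEEE Trans.
Inform. Theory}, 32:445--446.
\item McLatchie, Y., Fong, E., Frazier, D. T. and Knoblauch, J. (2024). Predictive
performance of power posteriors. arXiv:2408.08806.
\item McLeish, D. L. (1975). A maximal inequality and dependent strong laws.
\emph{Ann. Probab.}, 3:829--839.
\item Meyn, S. and Tweedie, R. L. (2009). \emph{Markov Chains and Stochastic
Stability}, 2nd edition. Cambridge University Press.
\item Montanari, A. (2008). Estimating random variables from random sparse
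observations. \emph{Eur. Trans. Telecommun.}, 19:385--403.
\item Mukherjee, S. and Sen, S. (2022). Variational inference in high-dimensional
linear regression. \emph{J. Mach. Learn. Res.}, 23. arXiv:2104.12232.
\item Ohn, I. (2026). Fast rates in Bayesian online learning with approximate
posteriors. arXiv:2608.25706.
\item Raghavendra, P. and Tan, N. (2012). Approximating CSPs with global cardinality
constraints using SDP hierarchies. In \emph{Proc. SODA}, 373--387.
\item Reeves, G. and Pfister, H. D. (2019). The replica-symmetric prediction for
random linear estimation with Gaussian matrices is exact. \emph{IEEE Trans. Inform.
Theory}, 65:2252--2283.
\item Wang, Y. and Blei, D. M. (2019). Variational Bayes under model misspecification.
In \emph{Adv. Neural Inf. Process. Syst.}, 32.
\item Wilkinson, R. D. (2013). Approximate Bayesian computation (ABC) gives exact
results under the assumption of model error. \emph{Stat. Appl. Genet. Mol. Biol.},
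12:129--141.
\item Zhang, F. and Gao, C. (2020). Convergence rates of variational posterior
distributions. \emph{Ann. Statist.}, 48:2180--2207.
\end{list}

\appendix
\section{Proofs}

We use the chain rule for $\KL$, the joint convexity of $\KL$ and $\TV$, Pinsker's
inequality $\TV\le\sqrt{\KL/2}$, and the Donsker--Varadhan inequality
\begin{equation}\label{eq:DV}
\int\varphi\,d\nu\le\KL(\nu\|\mu)+\log\int e^\varphi\,d\mu .
\end{equation}
We may assume $\Delta_T<\infty$ throughout.

\subsection{Lemma \ref{lem:basic}}

\begin{proof}
Let $\lambda_t$ be the conditional law of $Y_{t+1}$ given $(\F_t,\theta')$. Apply the
chain rule to \eqref{eq:delta}, revealing the seed, then the parameter, then the
observations in order. Under the second law in \eqref{eq:delta}, each observation has
conditional law $F_\theta$. Therefore
\[
\sum_{t=0}^{T-1}\E\,\KL(\lambda_t\|F_{\theta'})\le\Delta_T .
\]
Now $\E[\lambda_t|\F_t]=P_t$. Also $\E[F_{\theta'}|\F_t]=\E[G_T|\F_t]$, because
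$\E[F_{\theta'}|\F_T]=G_T$. Joint convexity gives the first claim.

Both $P_t$ and $\E[G_T|\F_t]$ are martingales, so joint convexity also shows that the
terms are nondecreasing. The term with $t=T-m$ is then at most $\Delta_T/m$, and
Pinsker's and Jensen's inequalities give \eqref{eq:basic}. The same proof applies
under a working model, with $\tilde F_{\theta'}$ in place of $F_{\theta'}$.
\end{proof}

\subsection{Theorem \ref{thm:main} and Corollary \ref{cor:merge}}

\begin{proof}
Put $t=T-m$. By propriety, the $\F_t$-measurability of $P_t$, and \eqref{eq:basic},
\[
\E\!\int\! S(G_T,\cdot)\,dG_T\le\E\!\int\! S(P_t,\cdot)\,dG_T
=\E\!\int\! S(P_t,\cdot)\,d\E[G_T|\F_t]\le R_t+\sqrt{\Delta_T/2m}.
\]
The left side is $R(G_T)-O_T$. If $Q_T$ is calibrated, then $G_T$ is the conditional
law of $Y_{T+1}$ given $\eta$, and so $O_T=0$. This proves the theorem.

In the calibrated case propriety also gives $R(G_T)\le R_0$. With the convention
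$R_t=R_0$ for $t<0$, the theorem therefore holds for all $m\ge1$. Since
$\sum_{T=1}^n(R_{T-m}-R_T)\le m$, the average excess risk is at most
$m/n+\sqrt{\Delta/2m}$. Take $m=\lceil(n^2\Delta)^{1/3}\rceil$, or $m=1$ if
$\Delta=0$.

For the last claim, use the quadratic score $S(G,y)=\|G\|^2-2G(y)$ on densities
bounded by $C$. It takes values in $[-2C,C]$, and its excess risk is
$\E\|G_T-P_T\|^2\ge4\,\E\,\TV(G_T,P_T)^2$.
\end{proof}

\subsection{Theorem \ref{thm:eff}}

\begin{proof}
After drawing $\theta'$, relabel the observations by an independent uniform
permutation, and let $P_t$ be the exact predictive from the first $t$ relabelled
observations. The law of $(\theta,\y)$ is unchanged. By convexity,
$\KL\{\mathcal L(\theta',\y)\|\mathcal L(\theta,\y)\}\le\Delta_T$ still holds. By
symmetry and \eqref{eq:J}, for every $s\le T$,
\begin{equation}\label{eq:sym}
\E\log\frac{dF_\theta}{dF_{\theta'}}(Y_s)=\frac{\mathcal J_T}{T}\ge0 .
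\end{equation}
Let $\lambda_t$ now be the law of $Y_{t+1}$ given $(\theta',Y_{1:t})$. By the chain
rule there is $t\in\{T-m,\dots,T-1\}$ with
$\delta:=\E\,\KL(\lambda_t\|F_{\theta'})\le\Delta_T/m$. Put
$h=\log(dF_{\theta'}/dP_t)$ and $\kappa=\KL(F_{\theta'}\|P_t)$. Then $|h|\le B$, and
\eqref{eq:sym} gives $\E\int h\,d\lambda_t\le r_t$.

Let $\phi(x)=e^x-1-x$ and $c=1+B/2$. For $a\in(0,1]$ and $x\ge-B$ we have
$\phi(ax)\le ca^2\phi(x)$. For $x\ge0$ this follows from the power series. For $x<0$
it follows from $\phi(ax)\le a^2x^2/2$ and $\phi(x)\ge x^2/(2+|x|)$. Since
$\int\phi(-h)\,dF_{\theta'}=\kappa$,
\[
\log\int e^{-ah}\,dF_{\theta'}\le-a\kappa+\int\phi(-ah)\,dF_{\theta'}
\le-a\kappa+ca^2\kappa .
\]
Apply \eqref{eq:DV} to $-ah$, $\lambda_t$ and $F_{\theta'}$, and take expectations:
\[
\E\kappa\le r_t+ca\,\E\kappa+\delta/a .
\]
This holds trivially for $a>1$ as well. Optimizing over $a$ gives
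$\E\kappa\le r_t+2\sqrt{c\delta\,\E\kappa}$, whence
$\sqrt{\E\kappa}\le\sqrt{r_t}+2\sqrt{c\delta}$.

Finally, calibration gives
$\E\,\KL(F_\theta\|G_T)=\E\,\KL(F_{\theta'}\|G_T)$. This is at most $\E\kappa$,
because $G_T$ is the conditional mean of $F_{\theta'}$ given the data, the seed and
the permutation, and the mean minimizes expected divergence. As $r_t\le r_{T-m}$, the
result follows.
\end{proof}

\subsection{Theorem \ref{thm:log}}

\begin{proof}
\textbf{Part (i).} Let $q=dQ_T/d\Pi_T$ and $\Lambda=(n/C)^{1/8}>1$. By convexity,
$(q-\Lambda)_+\log\Lambda\le q\log q-q+1$. Hence
$\E\int(q-\Lambda)_+\,d\Pi_T\le\Delta/\log\Lambda$.

Let $A$ be a Bernoulli variable with mean $\min\{q(\theta)/\Lambda,1\}$ given $\theta$,
the seed and all the observations. In $G_T-P_T=\int q\,(F_\theta-P_T)\,d\Pi_T$, split
$q$ as $(q-\Lambda)_++\min(q,\Lambda)$. The second part contributes
$\Lambda\,\E[A(F_\theta-P_T)|\F_T]$. Therefore
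\begin{equation}\label{eq:split}
\E\,\TV(G_T,P_T)\le\frac\Delta{\log\Lambda}
+\Lambda\,\E\,\TV\big(\E[F_\theta|\F_T,A],P_T\big).
\end{equation}

Put $m=\lceil\sqrt{n/C}\rceil$. The informations $I(A;Y_{T+j+1}|\F_{T+j})$,
$0\le j<m$, sum to at most $\log2$. Choose a $j$ for which this information is at most
$(\log2)/m$. The conditional law of $Y_{T+j+1}$ given $(\F_{T+j},A)$ is
$\E[F_\theta|\F_{T+j},A]$. By convexity, the triangle inequality and Pinsker's
inequality, the last expectation in \eqref{eq:split} is at most
\[
\E\,\TV\big(\E[F_\theta|\F_{T+j},A],P_{T+j}\big)+\E\,\TV(P_{T+j},P_T)
\le\sqrt{\frac{\log2}{2m}}+\frac12\sqrt{v_{T+m-1}-v_T}.
\]
Since $\sum_{T=1}^n(v_{T+m-1}-v_T)\le(m-1)C$, the average of this bound over $T$ is at
most $2(C/n)^{1/4}$. Substitute in \eqref{eq:split}.

\textbf{Part (ii).} Let $Y=(X,U)$ with $X$ uniform on $\{0,1\}^n$, and let $\rho$ be
uniform on $\{0,1\}^{n+1}$. With prior probability $\frac12$, $\theta=0$, and $U$ is an
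independent fair coin. For each $1\le j\le n$ and $z\in\{0,1\}^j$, with prior
probability $2^{-j}/(2n)$, $\theta=(j,z)$, and $U$ is the inner product modulo $2$ of
$z$ with the first $j$ coordinates of $X$.

Fix $T\le n$, and let $D=2^Tf(U_{1:T}|X_{1:T})$. Let $H$ be the event that $D\le4$ and
that the first $T$ coordinates of $X_1,\dots,X_T$ form an invertible matrix modulo $2$.
Invertibility has probability $\prod_{i\le T}(1-2^{-i})>\frac14$. Under $\theta=0$,
$D$ has mean one given the covariates, so $D\le4$ with conditional probability at least
$\frac34$. Hence $\Pr(H)\ge3/32$.

On $H$, exactly one parameter $\hat\theta=(T,\hat z)$ with $j=T$ fits the data, and
\[
\Pi_T(\{\hat\theta\})=\frac1{2nD}\ge\frac1{8n},\qquad
\Pi_T(\{0\})=\frac1{2D}\ge\frac18 .
\]
Let $a=\Delta/\log8n$. Put $Q_T=(1-a)\Pi_T+a\delta_{\hat\theta}$ on $H$, and
$Q_T=\Pi_T$ elsewhere. By convexity, $\Delta_T\le a\log8n=\Delta$. On $H$, the event
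that the next outcome contradicts $\hat\theta$ has probability zero under
$F_{\hat\theta}$ and at least $1/16$ under $P_T$. So $\TV(G_T,P_T)\ge a/16$ on $H$,
which gives the bound.
\end{proof}

\subsection{Theorem \ref{thm:avg}}

\begin{proof}
Let $j$ range over $\{T-im:0\le i<N\}$, and put $e_j=G_j-P_j$. Write
$e_j=\sum_{t=0}^jd_{j,t}$, where $d_{j,0}=\E[e_j|\F_0]$ and
$d_{j,t}=\E[e_j|\F_t]-\E[e_j|\F_{t-1}]$. Terms with different $t$ are orthogonal,
whatever their first index.

For densities $P,G$ bounded by $C$, we have $\|P-G\|^2\le2C$. We also have
$\|P-G\|^2\le2C\,\KL(P\|G)$, because
$x\log(x/y)-x+y\ge(x-y)^2/\{2\max(x,y)\}$. Since
$\E[e_j|\F_t]=\E[G_j|\F_t]-P_t$, Lemma \ref{lem:basic} gives
\[
\sum_{t=0}^j(j-t)\,\E\|d_{j,t}\|^2=\sum_{t=0}^{j-1}\E\big\|\E[e_j|\F_t]\big\|^2
\le2C\Delta .
\]
Adding $\Delta\sum_t\E\|d_{j,t}\|^2=\Delta\,\E\|e_j\|^2\le2C\Delta$, we obtain
\begin{equation}\label{eq:weights}
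\sum_{t=0}^j(j-t+\Delta)\,\E\|d_{j,t}\|^2\le4C\Delta .
\end{equation}
The sample sizes $j$ are $m$ apart, so for every $t$,
\[
\sum_{j\ge t}\frac1{j-t+\Delta}\le\sum_{i=0}^{N-1}\frac1{im+\Delta}
\le\frac1\Delta+\frac1m\log\Big(1+\frac w\Delta\Big)=:\Gamma .
\]
By orthogonality, the Cauchy--Schwarz inequality and \eqref{eq:weights},
\[
\E\Big\|\sum_je_j\Big\|^2=\sum_t\E\Big\|\sum_{j\ge t}d_{j,t}\Big\|^2
\le\Gamma\sum_j\sum_{t\le j}(j-t+\Delta)\,\E\|d_{j,t}\|^2\le4C\Delta N\Gamma .
\]
Dividing by $N^2$ bounds $\E\|\bar G_T-N^{-1}\sum_jP_j\|^2$ by
$4C\{1/N+(\Delta/w)\log(1+w/\Delta)\}$. Finally,
$\E\|P_j-P_T\|^2\le v_T-v_{T-w}$ for each $j$, and Minkowski's inequality completes
the proof. Lemma \ref{lem:basic} holds under a working model, and so does this
argument.
\end{proof}

\subsection{Theorem \ref{thm:ssm}}

Put $\gamma=(\tau\log b)/k$. We may assume that $\gamma<1/60$, and that the posterior
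errors involved are at most $2m$, since the bounds are otherwise trivial. Let
$\epsilon=be^{-k/\tau}$ and $x=\log(1/\epsilon)$. Then $x\ge59k/(60\tau)$,
$\epsilon\le1/16$, and
\[
\epsilon b\le e^{-k/(2\tau)}\le\tau/k\le1.5\gamma .
\]

Write $Z_s=Y_{s+k+1:s+L}$ and $\bar\mu_t=\E[\mu_\theta|\F_t]$. Let $\Pr_\theta$ and
$\E_\theta$ refer to the model at a fixed parameter, and set
$W_s(\theta)=\E_\theta[V_\theta(\alpha_s)|Y_{1:s}]\ge1$. Conditioning Assumption
\ref{ass:erg} on $Y_{1:s}$ gives
\begin{equation}\label{eq:W}
\begin{gathered}
\TV\{\Pr\nolimits_\theta(Z_s\in\cdot\,|Y_{1:s}),\mu_\theta\}\le\epsilon W_s(\theta),\\
\E_\theta[W_{s+L}(\theta)|Y_{1:s}]\le b+\epsilon W_s(\theta),\qquad
\E_\theta W_s(\theta)\le b .
\end{gathered}
\end{equation}
By convexity it follows that, for $t\le s$,
\begin{equation}\label{eq:fresh}
\E\,\TV\{\Pr(Z_s\in\cdot\,|\F_t),\bar\mu_t\}\le\epsilon b\le1.5\gamma .
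\end{equation}

\begin{lemma}\label{lem:ts}
For every approximate posterior, with $t=T-mL$,
\[
\E\,\TV\big(\E[G_T|\F_t],\bar\mu_t\big)\le\sqrt{\Delta_T/2m}+28.5\gamma .
\]
\end{lemma}

\begin{proof}
Let $s$ range over the $m$ values $t,t+L,\dots,T-L$. Let $\delta_s$ be the expected
divergence of the law of $Y_{s+1:s+L}$ given $(\F_s,\theta')$ from
$\Pr_{\theta'}(Y_{s+1:s+L}\in\cdot\,|Y_{1:s})$. Let $\delta_*$ be the divergence of
$\mathcal L(\xi,\theta',Y_{1:t})$ from $\mathcal L(\xi,\theta,Y_{1:t})$. By the chain
rule, $\delta_*+\sum_s\delta_s=\Delta_T$.

We first show that $W_s:=W_s(\theta')$ is seldom large, although it is evaluated at the
wrong parameter. The joint law of $(\theta',\y)$ is absolutely continuous with respect
to that of $(\theta,\y)$, so \eqref{eq:W} holds almost surely at $\theta'$. By
\eqref{eq:DV},
\[
\E\log W_t\le\delta_*+\log b,\qquad
\E\log W_{s+L}\le\delta_s+\E\log(b+\epsilon W_s).
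\]
All these expectations are finite, by induction. Summing and using $W_T\ge1$ gives
\[
\sum_s\E\log\frac{W_s}{b+\epsilon W_s}\le\Delta_T+\log b .
\]
The function $\psi(z)=\log\{(b+\epsilon)z/(b+\epsilon z)\}$ is nonnegative and
increasing on $z\ge1$. As $b\ge2$ and $\Delta_T\le2m$,
\[
\frac1m\sum_s\E\psi(W_s)\le\log(b+1)+\log b+2\le6\log b .
\]
For $z\ge\epsilon^{-1/2}$ we have $\psi(z)\ge\log(\epsilon^{-1/2}/2)\ge x/4$. Hence
$\min(1,\epsilon z)\le\sqrt\epsilon+4\psi(z)/x$ for all $z\ge1$. Since
$\sqrt\epsilon\le1/x$,
\begin{equation}\label{eq:tight}
\frac1m\sum_s\E\min(1,\epsilon W_s)\le\frac{1+24\log b}{x}\le27\gamma .
\end{equation}

Now let $\lambda_s$ be the law of $Z_s$ given $(\F_s,\theta')$. By Pinsker's inequality
and \eqref{eq:W},
\[
\E\,\TV(\lambda_s,\mu_{\theta'})\le\sqrt{\delta_s/2}+\E\min(1,\epsilon W_s).
\]
Given $\F_t$, the means of $\lambda_s$ and $\mu_{\theta'}$ are
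$\Pr(Z_s\in\cdot\,|\F_t)$ and $\E[G_T|\F_t]$. Apply convexity and \eqref{eq:fresh},
average over $s$, and use \eqref{eq:tight} and $\sum_s\delta_s\le\Delta_T$.
\end{proof}

For a law $\mu$ on blocks of length $\ell+1$, and a rule $a$ that forecasts the last
coordinate from the others, write $\mu[a]$ for the expected loss. By propriety this is
minimized by the conditional law, which we denote by $a_\mu$. Put
$\mathcal R(\mu)=\mu[a_\mu]$. Note that $|\mu[a]-\mu'[a]|\le\TV(\mu,\mu')$.

\begin{lemma}\label{lem:window}
For every $t$, $\E\mathcal R(\bar\mu_t)\le R_t+\sqrt{M/(2\ell+2)}+1.5\gamma$.
\end{lemma}

\begin{proof}
Fix $0\le j\le\ell$. Under $\bar\mu_t$, a mixture of stationary laws, the last $j+1$
coordinates have the same law as the first $j+1$. So $\mathcal R(\bar\mu_t)$ is at most
the least loss in forecasting coordinate $j+1$ from the first $j$. By \eqref{eq:fresh},
the mean of this loss is at most $1.5\gamma+\E\int S(P^-,\cdot)\,dP^-$. Here $P^-$ is
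the law of $Y_{t+k+j+1}$ given $Y_{1:t}$ and $Y_{t+k+1:t+k+j}$.

Let $P^+$ be the law of the same variable given all of $Y_{1:t+k+j}$, and put
$i_j=\E\,\KL(P^+\|P^-)$. By propriety and Pinsker's inequality,
\[
\E\!\int\! S(P^-,\cdot)\,dP^-\le\E\!\int\! S(P^+,\cdot)\,dP^-
\le R_{t+k+j}+\sqrt{i_j/2}\le R_t+\sqrt{i_j/2}.
\]
By the chain rule, $\sum_{j=0}^\ell i_j=I(Y_{t+1:t+k};Z_t|Y_{1:t})\le M$. Choose $j$
with $i_j\le M/(\ell+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ssm}]
By \eqref{eq:fresh}, the risk on $Z_T$ of any $\F_T$-measurable rule $a$ is at most
$\E\bar\mu_T[a]+1.5\gamma$.

\textbf{Part (i).} Put $t=T-mL$. Calibration gives $G_T=\E[\bar\mu_T|\eta]$, and
$a_{G_T}$ is a function of $\eta$. Therefore
\[
\E\bar\mu_T[a_{G_T}]=\E G_T[a_{G_T}]\le\E G_T[a_{\bar\mu_t}]
\le\E\mathcal R(\bar\mu_t)+\E\,\TV\big(\E[G_T|\F_t],\bar\mu_t\big).
\]
Lemmas \ref{lem:ts} and \ref{lem:window} give the result.

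\textbf{Part (ii).} Put $T_i=T-imL$. The terms $G_{T_i}-\E[G_{T_i}|\F_{T_{i+1}}]$,
$0\le i<N$, are orthogonal, and each has mean square norm at most $C$. Their average
therefore has expected total variation norm at most $\frac12\sqrt{C/N}$. Lemma
\ref{lem:ts} compares $\E[G_{T_i}|\F_{T_{i+1}}]$ with $\bar\mu_{T_{i+1}}$, and
$\E\|\bar\mu_{T_{i+1}}-\bar\mu_T\|^2\le v_T-v_{T-NmL}$. Hence
\[
\E\,\TV(\bar G_T,\bar\mu_T)\le\tfrac12\sqrt{C/N}+\sqrt{\Delta/2m}+28.5\gamma
+\tfrac12\sqrt{v_T-v_{T-NmL}}.
\]
Since $a_{\bar G_T}$ is optimal under $\bar G_T$,
\[
\bar\mu_T[a_{\bar G_T}]\le\mathcal R(\bar\mu_T)+2\,\TV(\bar G_T,\bar\mu_T).
\]
Apply Lemma \ref{lem:window} with $t=T$. The multiples of $\gamma$ add up to
$1.5+57+1.5=60$.
\end{proof}

\end{document}
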